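\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title{Classification of the quenched large deviation rate functions of diffusions with a stationary ergodic drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which functions occur, on arbitrarily large bounded sets, as the quenched large deviation rate function of a diffusion in $\R^d$, $d\ge2$, with a bounded stationary ergodic drift. In terms of the Legendre transform $\Lambda$, which must vanish at the origin, two conditions are necessary and sufficient: (i) on each ball, $\sqrt{\Lambda+c}$ is convex for some $c$, and (ii) the set $\{\Lambda\le0\}$ contains no $(d-1)$-dimensional disc centered at the origin. It follows that every nonempty compact convex set is the zero set of a quenched rate function, and that the square of every norm occurs. The function $|v_1|+\dots+|v_k|+|v|^2/4$ occurs if and only if $k\le d-2$.
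\end{abstract}

\noindent{\bf Key words.} Diffusion in random environment, quenched large deviations, effective Hamiltonian, generalized principal eigenvalue, corrector

\smallskip
\noindent{\bf AMS subject classifications.} 60K37, 60F10, 35B27, 35P15

\section{Introduction}

A particle carried by a disordered velocity field can have atypical displacements for many reasons. It may be held in a trap, follow a favorable channel, or move against the current. The quenched rate function records the exponential cost of each mean velocity in one fixed, typical environment. It is rarely computable, and so it is natural to ask which shapes it can have.

We study this question for the diffusion
\begin{equation}\label{sde}
dX_t=b(X_t,\omega)\,dt+\sqrt2\,dB_t,\qquad X_0=0,
\end{equation}
in $\R^d$, $d\ge2$. Here $B$ is a standard Brownian motion, and the environment $\omega$ belongs to a standard probability space $(\Omega,\mathcal F,\PP)$. By a {\it drift} we mean a random vector field $b$ with the following two properties.

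\medskip
\noindent{\bf (H1)} There is a measurable, measure preserving, ergodic action $(\tau_z)_{z\in\R^d}$ on $\Omega$ for which $b$ is stationary, that is, $b(z+z',\omega)=b(z,\tau_{z'}\omega)$.

\medskip
\noindent{\bf (H2)} The function $b(\cdot,\omega)$ is bounded and Lipschitz continuous, with bounds independent of $\omega$.

\medskip
Let $E^\omega$ denote expectation for \eqref{sde} in the environment $\omega$. Kosygina, Rezakhanlou and Varadhan \cite{KRV} proved that
\begin{equation}\label{Lb}
\Lambda_b(p)=\lim_{t\to\infty}\frac1t\log E^\omega\big[e^{p\cdot X_t}\big]
\end{equation}
exists almost surely and is deterministic. They also proved that, for almost every $\omega$, $X_t/t$ satisfies a large deviation principle with rate function $I_b(v)=\sup_p\{p\cdot v-\Lambda_b(p)\}$. The function $\Lambda_b$ is the effective Hamiltonian of a viscous Hamilton--Jacobi equation; see also Lions and Souganidis \cite{LS} and Armstrong and Tran \cite{AT}. Earlier multidimensional results are due to Sznitman \cite{Sz} for Poissonian potentials, and to Zerner \cite{Ze} and Varadhan \cite{Va} for random walks in random environment.

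For random walks in one dimension, the shape of the rate function was described by Greven and den Hollander \cite{GH} and by Comets, Gantert and Zeitouni \cite{CGZ}. In higher dimensions there are variational formulas \cite{KRV,Yi} and results on particular features. For example, in a uniformly elliptic i.i.d.\ environment the zero set is a point or a segment \cite{Va}. Comparisons with the averaged rate function can be found in \cite{YZ}, and the behavior near the origin is studied in \cite{Loc}. To our knowledge, the set of all possible rate functions has not been described for $d\ge2$.

The corresponding question for first passage percolation was answered by H\"aggstr\"om and Meester \cite{HM}: every symmetric convex body is the limit shape of some stationary ergodic model. Related constructions appear in \cite{AB} and, for periodic metrics, in \cite{BBF,JTY}. For \eqref{sde} the answer is different, because not every convex function occurs. Our first goal is to establish two constraints on $\Lambda_b$. One comes from the possibility of rescaling a stationary flux. The other comes from the conservation of probability, and it depends on the dimension. Our second goal is to show that, on bounded sets, there is no further constraint.

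The construction uses sparse channels of all sizes, an idea that goes back to \cite{HM}. We first build an operator with a zeroth order term, and control its generalized principal eigenvalues by positive supersolutions. To remove the zeroth order term we need a corrector whose gradient is ergodic and has mean zero. Cardaliaguet and Souganidis \cite{CS} obtain correctors at extreme points of the sublevel sets of the effective Hamiltonian; see \cite{GJR} for lattice models. In our setting the origin need not be an extreme point when $d\ge3$, so we design the medium in such a way that the corrector exists nevertheless.

Section \ref{S2} states the results and Section \ref{S3} recalls the tools. The constraints are proved in Section \ref{S4}, the construction occupies Section \ref{S5}, and the consequences are derived in Section \ref{S6}.

\section{Notations, Definitions and Main Results}\label{S2}

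\subsection{Notations and Definitions}

We write $B_R(z)$ for the closed ball with center $z$ and radius $R$, $B_R=B_R(0)$, and $f^*$ for the Legendre transform of $f$. The symbol $\E$ denotes expectation with respect to $\PP$. Inside $\E$, stationary fields are evaluated at $z=0$. For a convex function $\Lambda:\R^d\to\R$ with $\Lambda(0)=0$, let
\[
Y(\Lambda)=\{p\in\R^d:\ \Lambda(\varepsilon p)\le0\ \text{and}\ \Lambda(-\varepsilon p)\le0\ \text{for some }\varepsilon>0\}.
\]
This is a linear subspace of $\R^d$, and it depends only on the values of $\Lambda$ near the origin.

\begin{definition}
A convex function $\Lambda:\R^d\to\R$ with $\Lambda(0)=0$ is {\rm admissible} if
\begin{itemize}
\item[\bf (A1)] for every $R>0$ there is $c>0$ such that $\Lambda+c>0$ on $B_R$ and $\sqrt{\Lambda+c}$ is convex on $B_R$;
\item[\bf (A2)] $\dim Y(\Lambda)\le d-2$.
\end{itemize}
\end{definition}

\subsection{Main Results}

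\subsubsection{Constraints on $\Lambda_b$}

It is clear from \eqref{Lb} that $\Lambda_b$ is convex and $\Lambda_b(0)=0$. Our first result gives the two remaining constraints.

\begin{theorem}\label{T1}
Let $d\ge2$ and let $b$ be a drift. Then
\begin{itemize}
\item[\rm (i)] $\Lambda_b$ satisfies {\bf (A1)};
\item[\rm (ii)] $\Lambda_b$ satisfies {\bf (A2)}.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[\rm (i)] By {\bf (A1)}, $\Lambda_b$ is constant on every segment on which it is affine. Hence $(p-q)\cdot v=0$ for any two subgradients $p,q$ of $I_b$ at $v$, and $I_b$ is differentiable along each open ray from the origin.
\item[\rm (ii)] Condition {\bf (A2)} says that there is no line $\ell$ through the origin and no $\alpha>0$ such that $I_b(v)\ge\alpha\dist(v,\ell)$ for all $v$. Thus no ergodic drift can penalize all deviations from a line at a linear rate.
\end{itemize}
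\end{remark}

\subsubsection{Realization of admissible functions}

The converse of Theorem \ref{T1} holds on every ball, with exact equality.

\begin{theorem}\label{T2}
Let $d\ge2$, let $\Lambda$ be admissible and let $R>0$. Then there is a drift $b$ such that $\Lambda_b=\Lambda$ on $B_R$.
\end{theorem}

We say that $I:\R^d\to\R$ is {\it realizable} if for every $r>0$ there is a drift $b$ with $I_b=I$ on $B_r$. The two theorems give the following classification.

\begin{theorem}\label{T3}
Let $d\ge2$ and let $I:\R^d\to\R$ be convex with $I(v)/|v|\to\infty$ as $|v|\to\infty$. Then $I$ is realizable if and only if $I^*$ is admissible.
\end{theorem}

\begin{remark}
Some restriction to bounded sets is unavoidable, since $\big|\Lambda_b(p)-|p|^2\big|\le\|b\|_\infty|p|$. We do not classify the finer behavior at infinity, and the bound on our drift depends on $R$. We claim ergodicity of the environment but no mixing, so the results do not decide which functions occur under finite range of dependence.
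\end{remark}

\subsubsection{Examples}

\begin{corollary}\label{C1}
Let $d\ge2$.
\begin{itemize}
\item[\rm (i)] Every superlinear convex function with a Lipschitz gradient and minimum value $0$ is realizable. Every convex function $\R^d\to\R$ with minimum value $0$ is a locally uniform limit of quenched rate functions.
\item[\rm (ii)] Every nonempty compact convex set is the zero set of $I_b$ for some drift $b$.
\item[\rm (iii)] The square of every norm is realizable.
\item[\rm (iv)] For $0\le k\le d$, the function $|v_1|+\dots+|v_k|+|v|^2/4$ is realizable if and only if $k\le d-2$.
\end{itemize}
\end{corollary}

Part (ii) shows that the description of the zero set known for i.i.d.\ walks has no analogue for ergodic drifts. Part (iii) gives rate functions with polyhedral level sets, which are neither differentiable nor strictly convex.

\section{Preliminaries}\label{S3}

It is convenient to allow a zeroth order term. A {\it medium} is a pair $M=(A,W)$ of a vector field and a scalar field which are jointly stationary and satisfy {\bf (H2)}. We set
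\[
\cL_M=\Delta+2A\cdot\nabla+|A|^2-W,\qquad \cH_M[F]=\dv F+|F+A|^2-W,
\]
so that $\cL_Me^\Phi=e^\Phi\cH_M[\nabla\Phi]$. The expression $\cH_M[F]$ is jointly convex in $(F,A,W)$. A drift $b$ corresponds to the medium $(b/2,|b|^2/4)$.

Let $U_p$ be the Feynman--Kac solution of $\partial_tU=\cL_MU$ with $U(0,z)=e^{p\cdot z}$. Let $\mathcal E$ be the set of pairs $(u,\phi)$ of stationary fields such that $\phi>0$, $\E\phi=1$, the fields $u,\phi,1/\phi,\nabla\phi,\nabla^2\phi$ are bounded, and $\Delta\phi=\dv(u\phi)$ in distributions. The next statement is the main result of \cite{KRV} for the Hamiltonian $|q+A|^2-W$, written for the generator $\Delta$ instead of $\frac12\Delta$.

\begin{proposition}\label{P1}
The limit $\Lambda_M(p)=\lim_{t\to\infty}t^{-1}\log U_p(t,0)$ exists almost surely, and
\begin{equation}\label{dual}
\Lambda_M(p)=\sup_{(u,\phi)\in\mathcal E}J_M(p;u,\phi),\qquad J_M(p;u,\phi)=\E\Big[\Big((p+A)\cdot u-\frac{|u|^2}4-W\Big)\phi\Big].
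\end{equation}
\end{proposition}

In particular, $\Lambda_M$ is convex, depends only on the law of $M$, and satisfies $\Lambda_M\ge-\E W$. Let $\mathcal G_p$ be the set of bounded stationary gradient fields with mean $p$. We use the following standard facts; see \cite{JKO} and \cite{GT}.

\begin{itemize}
\item[\bf (F1)] If $\nabla\Phi\in\mathcal G_p$, then almost surely $\Phi(z)-p\cdot z=o(|z|)$ as $|z|\to\infty$.
\item[\bf (F2)] If $F\in\mathcal G_p$ and $j$ is bounded, stationary and divergence free, then $\E[F\cdot j]=p\cdot\E j$.
\item[\bf (F3)] If $h>0$ and $\cL_Mh=gh$ in $B_1(z)$ with $g$ bounded, then $|\nabla\log h(z)|\le C$. If $g$ is constant, then also $|\nabla^2\log h(z)|\le C$. Here $C$ depends only on $d$, $\|g\|_\infty$ and the bounds in {\bf (H2)}. This follows from the Harnack inequality and interior estimates.
\item[\bf (F4)] A periodic pair $M$ becomes a medium after a uniform random shift. Then $\Lambda_M(p)$ is a periodic principal eigenvalue: there is a periodic $w$, unique up to an additive constant, with $\cH_M[p+\nabla w]=\Lambda_M(p)$. We call $w$ the corrector at $p$.
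\end{itemize}

The following known formula of Collatz--Wielandt type (compare \cite{KRV,LS}) identifies $\Lambda_M(p)$ with a generalized principal eigenvalue. We include a proof because we need a bounded minimizer.

\begin{lemma}\label{L1}
For every medium $M$ and every $p\in\R^d$,
\[
\Lambda_M(p)=\min\big\{\lambda:\ \text{some }F\in\mathcal G_p\text{ satisfies }\cH_M[F]\le\lambda\text{ in distributions, almost surely}\big\}.
\]
\end{lemma}

\begin{proof}
Let $F\in\mathcal G_p$ satisfy $\cH_M[F]\le\lambda$, and let $(u,\phi)\in\mathcal E$. The flux $j=u\phi-\nabla\phi$ is divergence free, and $\E j=\E[u\phi]$. Test the inequality with $\phi$ times a cutoff and take expectations. Since $|F+A|^2\ge u\cdot(F+A)-|u|^2/4$, {\bf (F2)} gives
\[
\lambda\ge\E\big[(|F+A|^2-W)\phi-F\cdot\nabla\phi\big]\ge\E[F\cdot j]+J_M(0;u,\phi)=J_M(p;u,\phi).
\]
Hence $\lambda\ge\Lambda_M(p)$.

Conversely, let $\Phi=\log U_p$. Since $|\cL_Me^{p\cdot z}|\le Ce^{p\cdot z}$, the comparison principle gives $|\partial_t\Phi|\le C$. By {\bf (F3)}, $\nabla\Phi$ is bounded uniformly in $t$. The function $\Phi(t,z)-p\cdot z$ is stationary, so $F_t=t^{-1}\int_0^t\nabla\Phi(s,\cdot)\,ds$ belongs to $\mathcal G_p$. By convexity,
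\[
\cH_M[F_t]\le t^{-1}\big(\Phi(t,z)-p\cdot z\big),
\]
and the right side tends to $\Lambda_M(p)$ in $L^1(\Omega)$. Along a sequence $t\to\infty$, convex combinations of the $F_t$ converge in $L^2(\Omega)$ to some $F\in\mathcal G_p$. This $F$ satisfies $\cH_M[F]\le\Lambda_M(p)$.
\end{proof}

\begin{lemma}\label{L2}
Let $M$ be a medium and let $K,R,\varepsilon>0$. There is $\vartheta>0$ such that $\Lambda_{M'}\ge\Lambda_M-\varepsilon$ on $B_R$ for every medium $M'$ on the same probability space with $|M'|\le K$ and $\PP(M'\ne M)\le\vartheta$.
\end{lemma}

\begin{proof}
By compactness, the maximum of finitely many of the affine functions $J_M(\cdot\,;u,\phi)$ is at least $\Lambda_M-\varepsilon/2$ on $B_R$. Each of them changes by $O(\vartheta)$ when $M$ is replaced by $M'$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

The proof of part (i) rescales the flux at a fixed density. The same device yields the parabolic bound on current fluctuations in \cite{GHPE}, and it is related to the variational formulas of \cite{Sc,Ru} for Brownian motion in a potential.

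\begin{proof}[Proof of Theorem \ref{T1}{\rm (i)}]
We prove the statement for any medium $M$. Let $(u,\phi)\in\mathcal E$ and $j=u\phi-\nabla\phi$. For every $t\in\R$, the field $u_t=(tj+\nabla\phi)/\phi$ satisfies $(u_t,\phi)\in\mathcal E$. By {\bf (F2)}, $\E[j\cdot\nabla\log\phi]=0$. Therefore
\begin{equation}\label{split}
\E[|u|^2\phi]=\E\frac{|j|^2}\phi+\E\frac{|\nabla\phi|^2}\phi
\end{equation}
and
\[
J_M(p;u_t,\phi)=t\,\E[(p+A)\cdot j]-\frac{t^2}4\,\E\frac{|j|^2}\phi-c_\phi,\qquad c_\phi=\E\Big[\frac{|\nabla\phi|^2}{4\phi}+W\phi-A\cdot\nabla\phi\Big].
\]
Maximizing over $t$, we find an affine function $\ell=\ell_{u,\phi}$, with $\ell=0$ if $j=0$, such that
\[
J_M(p;u,\phi)\le\ell(p)^2-c_\phi\le\Lambda_M(p)\qquad\text{for all }p.
\]
To compute \eqref{dual} on $B_R$, it is enough to use the pairs with $J_M(p;u,\phi)\ge-\|W\|_\infty$ for some $p\in B_R$. For these pairs the Cauchy--Schwarz inequality bounds $\E[|u|^2\phi]$ uniformly. By \eqref{split}, there is then $c>0$ such that $c_\phi\le c-1$ for all of them. Thus, on $B_R$, $\sqrt{\Lambda_M+c}$ is the supremum of the positive convex functions $\sqrt{\ell^2+c-c_\phi}$.
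\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}{\rm (ii)}]
Suppose that $\dim Y(\Lambda_b)\ge d-1$. After a rotation, we may write $z=(x,y)\in\R\times\R^{d-1}$ and assume that $\Lambda_b(0,q)\le0$ for $|q|\le\alpha$, with $\alpha>0$. Let $q_1,\dots,q_d\in\R^{d-1}$ be the vertices of a regular simplex with $|q_i|=\alpha$ and $\sum_iq_i=0$. There is $\gamma>0$ such that $\max_iq_i\cdot\xi\ge\gamma|\xi|$ for all $\xi\in\R^{d-1}$.

By Lemma \ref{L1}, there are $\Phi_i$ with $\Phi_i(0)=0$ and $\nabla\Phi_i\in\mathcal G_{(0,q_i)}$ such that $(\Delta+b\cdot\nabla)e^{\Phi_i}\le0$ weakly. Define $S=d^{-1}\sum_i\Phi_i$, and define $\Theta:\R^d\to\R^{d-1}$ by the relations $\Phi_i=S+q_i\cdot\Theta$. Both $S$ and $\Theta$ have stationary gradients, and by {\bf (F1)},
\begin{equation}\label{sub}
|S(z)|+|\Theta(z)-y|=o(|z|)\qquad\text{almost surely}.
\end{equation}
For $\theta\in\R^{d-1}$ put
\[
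h_\theta=\sum_{i=1}^de^{\Phi_i-q_i\cdot\theta},\qquad \mu_\theta(x)=\min_yh_\theta(x,y).
\]
Then $h_\theta$ is a weak supersolution of $\Delta+b\cdot\nabla$, the function $\log h_\theta$ has a Lipschitz constant $K$ independent of $\theta$ and $\omega$, and
\begin{equation}\label{hb}
S+\gamma|\Theta-\theta|\le\log h_\theta\le S+\alpha|\Theta-\theta|+\log d.
\end{equation}
In particular $h_\theta\to\infty$ as $|y|\to\infty$, locally uniformly in $x$. The minimum principle in a slab gives
\begin{equation}\label{qc}
\mu_\theta(x)\ge\min\{\mu_\theta(x_1),\mu_\theta(x_2)\}\qquad\text{for }x_1\le x\le x_2.
\end{equation}
We reach a contradiction in three steps.

\smallskip
\noindent{\bf Step 1.} We show that, almost surely,
\begin{equation}\label{slow}
\sup\big\{|\log\mu_\theta(x)|:\ |x|\le n+1,\ |\theta|\le2n\big\}=o(n).
\end{equation}
The upper bound on $\log\mu_\theta$ follows from \eqref{sub} and \eqref{hb} by taking $y=\theta$. For the lower bound, the same two estimates give, for every $\varepsilon>0$,
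\[
\log h_\theta(z)\ge\gamma|y-\theta|-\varepsilon|z|-C_\varepsilon(\omega).
\]
Since $|z|\le|y-\theta|+3n+1$, the right side is at least $-\varepsilon(3n+1)-C_\varepsilon(\omega)$ when $\varepsilon\le\gamma$.

\smallskip
\noindent{\bf Step 2.} We improve \eqref{qc} at typical places. Let $\kappa=\gamma/(2+2\gamma)$. Call $z_0=(x,y_0)$ a {\it good point} if, for all $y$,
\begin{equation}\label{good}
|S(x,y)-S(z_0)|+|\Theta(x,y)-\Theta(z_0)-(y-y_0)|\le R_0+\kappa|y-y_0|.
\end{equation}
Good points form a stationary closed set. By \eqref{sub}, we can fix $R_0$ so that the origin is good with probability at least $1/2$. Call $(x,\theta)$ a {\it good pair} if $|\Theta(z_0)-\theta|\le1$ for some good point $z_0=(x,y_0)$. We claim that there is a deterministic $\delta\in(0,1)$ such that
\begin{equation}\label{gain}
\underline\mu:=\min\{\mu_\theta(x-1),\mu_\theta(x+1)\}\le(1-\delta)\mu_\theta(x)\qquad\text{for every good pair }(x,\theta).
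\end{equation}
Indeed, \eqref{hb} and \eqref{good} give
\[
\log h_\theta(x,y)-\log h_\theta(z_0)\ge\tfrac\gamma2|y-y_0|-C
\]
with a deterministic $C$. Choose $R_1$ with $\gamma R_1/2-C\ge K+\log2$. Then $h_\theta(x,\cdot)$ attains its minimum at a point $y_1$ with $|y_1-y_0|<R_1$. Moreover, $h_\theta\ge2\mu_\theta(x)$ on $B_{1/2}(x,y_2)$, where $y_2$ is any point with $|y_2-y_0|=R_1$.

By \eqref{qc}, $h_\theta-\underline\mu$ is a nonnegative supersolution in $(x-1,x+1)\times\R^{d-1}$, and it is at least $\mu_\theta(x)$ on $B_{1/2}(x,y_2)$. Apply the weak Harnack inequality \cite[Theorem 8.18]{GT} along a chain of balls from $(x,y_2)$ to $(x,y_1)$. This gives $\mu_\theta(x)-\underline\mu\ge\delta\mu_\theta(x)$, with $\delta$ depending only on $d$, $R_1$ and $\|b\|_\infty$.

\smallskip
\noindent{\bf Step 3.} We count good pairs. Fix a typical $\omega$ and let $n$ be large. By the ergodic theorem, good points fill at least a third of $[0,n]\times\{|y|\le n\}$. By \eqref{sub}, $|\Theta|\le2n-1$ on this cylinder. Hence the set
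\[
\big\{(x,y,\theta):\ 0\le x\le n,\ |\theta|\le2n,\ (x,y)\text{ is good},\ |\Theta(x,y)-\theta|\le1\big\}
\]
has measure at least $c_1n^d$. Here and below, $c_1,c_2,\dots$ are positive and independent of $n$. Since $\kappa<1/2$, \eqref{good} shows that each section of this set at fixed $(x,\theta)$ has diameter at most $2R_0+4$. By Fubini's theorem, there is $\theta$ with $|\theta|\le2n$ such that $(x,\theta)$ is good for a set of $x\in[0,n]$ of measure at least $c_2n$. This set contains at least $c_2n/4$ points at mutual distance at least $2$.

Let $x_*$ maximize $\mu_\theta$ on $[-1,n+1]$. By \eqref{qc}, $\mu_\theta$ is nondecreasing on $[-1,x_*]$ and nonincreasing on $[x_*,n+1]$. At a selected point $x\le x_*-1$, \eqref{gain} reads $\mu_\theta(x-1)\le(1-\delta)\mu_\theta(x)$. At a selected point $x\ge x_*+1$, it reads $\mu_\theta(x+1)\le(1-\delta)\mu_\theta(x)$. One of these two cases occurs at least $c_3n$ times. Therefore
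\[
\min\{\mu_\theta(-1),\mu_\theta(n+1)\}\le(1-\delta)^{c_3n}\mu_\theta(x_*),
\]
which contradicts \eqref{slow}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

We begin with three lemmas. Fix a smooth function $\zeta:\R\to[0,1]$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. The first lemma builds a winding channel in a strongly absorbing background. It is essential that the constant $C_0$ does not depend on $a$.

\begin{lemma}\label{L3}
There is $C_0=C_0(d)\ge1$ with the following property. Let $a\in\mathbb Q^d$ with $0<|a|<1$, and let $m\in\R$, $c\le\beta$, $R>0$ and $0<\eta<1$. Put $Q(p)=(a\cdot p+m)^2-c$. Then there are a smooth medium $M=(A,W)$ with an integer period in all coordinate directions, and a smooth unit speed curve $\Gamma:\R\to\R^d$, such that
\begin{itemize}
\item[\rm (i)] $|A|\le2|m|$, $c\le W\le\beta$, and $M$ is $\eta$-Lipschitz;
\item[\rm (ii)] $\Gamma(s)-sa$ is bounded, $A(\Gamma(s))=m\Gamma'(s)$ and $W(\Gamma(s))=c$;
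\item[\rm (iii)] $\Lambda_M\le\max\{Q,\,C_0^2R^2-\beta\}+\eta$ on $B_R$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1.} We define the curve. Let $e=a/|a|$, let $f\perp e$ be a unit vector, and let $\ell_0e$ be the primitive vector of $\Z^d$ in the direction $e$. Write $z=\xi e+z'$ with $z'\perp e$. Choose $K>0$ so that the mean of $\sqrt{1+K^2\cos^2t}$ over a period is $1/|a|$. This mean is at least $\frac2\pi\sqrt{1+K^2}$, so $|a|\sqrt{1+K^2}\le\pi/2$.

For a large integer $N$, put $\ell=\ell_0/N$ and $\rho=(1+K)\ell$. We take $N$ so large that any two $\Z^d$-translates of the cylinder $\{|z'|\le2\rho\}$ are equal or disjoint. Consider the curve
\[
\Gamma_0:\quad\xi\mapsto\xi e+\frac{K\ell}{2\pi}\sin\Big(\frac{2\pi\xi}\ell\Big)f,
\]
which lies in $\{|z'|<\rho\}$. Let $s(\xi)$ be its arclength from $\xi=0$, and put $\sigma=|a|s$. Then $\sigma(\xi)-\xi$ is $\ell$-periodic, $|\sigma(\xi)-\xi|\le\ell$ and $0<\sigma'\le\pi/2$. In particular, $\Gamma_0(s)-sa$ is bounded when $\Gamma_0$ is parametrized by arclength.

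\smallskip
\noindent{\bf Step 2.} We define a map that sends $\Gamma_0(s)$ to $sa$. Put
\[
Z_0(z)=z+\zeta(|z'|/\rho)\big((\sigma(\xi)-\xi)e-z'\big).
\]
The last factor has length at most $3\rho$ where the cutoff is nonzero. Hence $\|DZ_0\|_\infty$ is bounded by a constant depending only on $d$. Moreover $Z_0(\Gamma_0(s))=sa$.

Let $P$ be the nearest point projection onto $\Gamma_0$. Choose $t>0$ so small that the $2t$-neighborhood of $\Gamma_0$ lies in $\{|z'|<\rho\}$ and that, on this neighborhood, $P$ is smooth with $\|DP\|\le2$. Put
\[
Z=Z_0+\zeta\big(\dist(\cdot,\Gamma_0)/t\big)\,(Z_0\circ P-Z_0).
\]
Since $|Z_0\circ P-Z_0|\le\|DZ_0\|_\infty\dist(\cdot,\Gamma_0)$, we have $\|DZ\|_\infty\le C_0(d)$. Within distance $t$ of $\Gamma_0$ we have $Z=\tilde s\,a$, where $\tilde s(z)$ is the arclength coordinate of $P(z)$. The field $T=\nabla\tilde s$ equals the unit tangent on $\Gamma_0$.

\smallskip
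\noindent{\bf Step 3.} We define the medium. Let $\chi=\zeta(\dist(\cdot,\Gamma_0)/t')$. We take $t'\le t/2$ so small that, on the support of $\chi$, we have $|T|\le2$ and $(a\cdot p+m)^2(|T|^2-1)\le\eta/2$ for all $p\in B_R$. The functions $Z(z)-z$, $\chi$ and $\chi T$ are supported in the cylinder and are invariant under translation by $\ell e$. We may therefore extend them $\Z^d$-periodically. Put
\[
A_0=m\chi T,\qquad W_0=\chi c+(1-\chi)\beta,\qquad q=\nabla(p\cdot Z).
\]
The field $q$ is a periodic gradient with mean $p$, and $|q|\le C_0R$ for $p\in B_R$. Near $\Gamma_0$ we have $q+A_0=\chi(a\cdot p+m)T+(1-\chi)q$. By convexity,
\[
|q+A_0|^2-W_0\le\chi\big(Q(p)+\eta/2\big)+(1-\chi)(C_0^2R^2-\beta)\qquad\text{in }\R^d.
\]
For a large integer $D$, let $M(z)=(A_0,W_0)(z/D)$ and $\Gamma(s)=D\Gamma_0(s/D)$. Then (i) and (ii) hold. The field $F(z)=q(z/D)$ satisfies $\dv F=O(1/D)$ uniformly for $p\in B_R$, so (iii) follows from Lemma \ref{L1}.
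\end{proof}

The second lemma shows that the channel gives a lower bound, whatever the medium is far from it.

\begin{lemma}\label{L4}
Let $Q$, $\eta$ and $\Gamma$ be as in Lemma \ref{L3}. Suppose that a periodic medium $\tilde M$ coincides with the medium of that lemma within distance $\eta^{-1/2}$ of $\Gamma$. Then $\Lambda_{\tilde M}\ge Q-C\sqrt\eta$ on $B_R$, where $C$ depends only on $d$, $R$ and the bounds in {\bf (H2)} for $\tilde M$.
\end{lemma}

\begin{proof}
Let $p\in B_R$ and $F=p+\nabla w$, where $w$ is the corrector of $\tilde M$ at $p$. By {\bf (F3)}, $|F|\le C$. Let $\tilde F$ be the mollification of $F$ at scale $\eta^{-1/2}$, so that $|\dv\tilde F|\le C\sqrt\eta$. On the ball of radius $\eta^{-1/2}$ about $\Gamma(s)$, the medium differs from $(m\Gamma'(s),c)$ by at most $\sqrt\eta$. Mollifying the equation in {\bf (F4)} and using Jensen's inequality, we get
\[
\big(\tilde F(\Gamma(s))\cdot\Gamma'(s)+m\big)^2-c\le|\tilde F(\Gamma(s))+m\Gamma'(s)|^2-c\le\Lambda_{\tilde M}(p)+C\sqrt\eta.
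\]
The field $\tilde F-p$ is the gradient of a bounded function, and $\Gamma(s)-sa$ is bounded. Hence the average of $\tilde F(\Gamma(s))\cdot\Gamma'(s)$ over $[0,t]$ tends to $a\cdot p$ as $t\to\infty$. A second use of Jensen's inequality completes the proof.
\end{proof}

The third lemma says that a thick homogeneous layer flattens a nearly periodic solution.

\begin{lemma}\label{L5}
Given $D,\varepsilon,\beta>0$, there are $\rho>0$ and $\delta\in(0,1]$ with the following property. Let $e$ be a unit vector, and let $\Delta w+|\nabla w|^2=\kappa$ in $B_\rho(z_0)$ for a constant $\kappa\in[0,\beta]$. If $|w(z+De)-w(z)|\le\delta$ whenever $z$ and $z+De$ lie in $B_\rho(z_0)$, then $|\partial_ew(z_0)|\le\varepsilon$.
\end{lemma}

\begin{proof}
Otherwise, let $\rho\to\infty$ and $\delta\to0$ along a sequence of counterexamples. By {\bf (F3)} and elliptic regularity, we obtain an entire solution $w$ and a unit vector $e$ such that $w(\cdot+De)=w$ and $\partial_ew\not\equiv0$. All derivatives of $w$ of positive order are bounded. Replacing $e$ by $-e$ if necessary, we may assume that $g=\partial_ew$ has a positive supremum. After translating and passing to a further limit, we may assume that the supremum is attained. Since $\Delta g+2\nabla w\cdot\nabla g=0$, the strong maximum principle shows that $g$ is a positive constant. This contradicts the periodicity of $w$.
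\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
After a rotation, we may assume that $Y:=Y(\Lambda)$ is spanned by $e_1,\dots,e_k$, where $0\le k\le d-2$. We write $z^\perp\in\R^{d-k}$ for the component of $z$ orthogonal to $Y$. The proof has five steps.

\smallskip
\noindent{\bf Step 1.} We write $\Lambda$ as a supremum of squares. If $\sqrt{\Lambda+c}$ is convex on a ball, it remains so when $c$ is increased. By {\bf (A1)}, we can thus choose $c$ so that $\sqrt{\Lambda+c}$ is convex, $\frac12$-Lipschitz and at least $R+1$ on $B_{R+1}$. A supporting affine function $a\cdot p+m$ at a point of $B_R$ then has $|a|\le1/2$ and is at least $1$ on $B_R$.

Let $\mathcal Q$ be the countable family of all functions $Q(p)=(a\cdot p+m)^2-c$ such that
\[
a\in\mathbb Q^d,\quad|a|<1,\quad a^\perp\ne0,\quad m\in\mathbb Q,\quad Q<\Lambda\ \text{on }B_R.
\]
Lowering $m$ slightly and perturbing $a$ in the supporting functions, we see that $\sup_{Q\in\mathcal Q}Q=\Lambda$ on $B_R$. Each member of $\mathcal Q$ has $m^2<c$, because $\Lambda(0)=0$. Let $Q_1,Q_2,\dots$ list every member of $\mathcal Q$ infinitely often, and let $a_n$ be the vector belonging to $Q_n$.

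Fix $\beta\ge c$ with $C_0^2R^2-\beta<\Lambda$ on $B_R$. The constant medium $M_0=(0,\beta)$ satisfies $\Lambda_{M_0}(p)=|p|^2-\beta<\Lambda(p)$ on $B_R$.

All media in Steps 2 and 3 are placed on one probability space. Let $\Omega_0$ be the closure of the diagonal image of $\R^d$ in $\prod_{j\ge1}\R^d/(j!\,\Z^d)$, with its Haar measure. Translations act ergodically on $\Omega_0$, and every function with integer periods defines a stationary field on it.

\smallskip
\noindent{\bf Step 2.} We construct smooth media $M_n=(A_n,W_n)$, periodic with respect to lattices $D_n\Z^k\times N_n\Z^{d-k}$, such that for $n\ge1$
\begin{equation}\label{ind1}
|A_n|\le2\sqrt c,\qquad c\le W_n\le\beta,\qquad\operatorname{Lip}(M_n)<1,
\end{equation}
\begin{equation}\label{ind2}
Q_n-1/n\le\Lambda_{M_n}<\Lambda\qquad\text{on }B_R.
\end{equation}
For each $M_n$, we let $\vartheta_n$ be given by Lemma \ref{L2} with $\varepsilon=1/n$ and $K=2\sqrt c+\beta$. Start with $D_0=N_0=r_0=\varepsilon_0=\delta_0=\vartheta_0=1$. Given the objects of index less than $n$, make the following choices in order.

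\begin{itemize}
\item[(a)] Let $M'$ and $\Gamma$ be given by Lemma \ref{L3} for $Q_n$. Take $\eta$ so small that $\Lambda_{M'}<\Lambda$ on $B_R$ and $C\sqrt\eta\le1/n$. Here $C$ is the constant of Lemma \ref{L4} for the bounds \eqref{ind1}.
\item[(b)] Let $D_n\ge n$ be a common multiple of $D_{n-1}$ and the period of $M'$. Put $\varepsilon_n=\min\{\varepsilon_{n-1},\delta_{n-1}/D_{n-1}\}$. Let $\rho_n,\delta_n$ be given by Lemma \ref{L5} for $D_n,\varepsilon_n,\beta$.
\item[(c)] Let $r_n\ge\max\{\rho_n,r_{n-1}\}$ be large, as specified below.
\item[(d)] Let $N_n$ be a large common multiple of $N_{n-1}$ and the period of $M'$, and put
\[
d_n(z)=\dist\big(z^\perp,\ \R a_n^\perp+N_n\Z^{d-k}\big).
\]
Since $a_n^\perp$ is rational, distinct lines of this family are more than $14r_n$ apart when $N_n$ is large. The set $\{d_n<6r_n\}$ has density $O((r_n/N_n)^{d-k-1})$. As $d-k\ge2$, we can require that
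\begin{equation}\label{dens}
\PP(d_n<6r_n)\le2^{-n}\min\{\vartheta_0,\dots,\vartheta_{n-1}\}.
\end{equation}
\end{itemize}
Define $\chi_n=\zeta(d_n/r_n)$, $\psi_n=1-\zeta(d_n/r_n-4)$ and
\[
M_n=\chi_nM'+\psi_nM_{n-1}+(1-\chi_n-\psi_n)M_0.
\]
Thus $M_n$ equals $M'$ where $d_n\le r_n$, equals $M_0$ where $2r_n\le d_n\le5r_n$, and equals $M_{n-1}$ where $d_n\ge6r_n$. The first and second derivatives of $\chi_n$ and $\psi_n$ are $O(1/r_n)$, uniformly in $N_n$. Hence \eqref{ind1} holds if $r_n$ is large.

For $p\in B_R$, let $w'$ and $w''$ be the correctors of $M'$ and $M_{n-1}$ at $p$, normalized to vanish at the origin. By {\bf (F3)} and periodicity, they are bounded in $C^1$ uniformly in $p$. Put $F=p+\nabla(\chi_nw'+\psi_nw'')$. The joint convexity of $\cH$ gives
\[
\cH_{M_n}[F]\le\chi_n\Lambda_{M'}(p)+\psi_n\Lambda_{M_{n-1}}(p)+(1-\chi_n-\psi_n)\Lambda_{M_0}(p)+O(1/r_n).
\]
By Lemma \ref{L1}, the upper bound in \eqref{ind2} holds if $r_n$ is large. Finally, since $\Gamma(s)-sa_n$ is bounded, the $\eta^{-1/2}$-neighborhood of $\Gamma$ lies in $\{d_n\le r_n\}$ if $r_n$ is large. Lemma \ref{L4} then gives the lower bound in \eqref{ind2}. None of these requirements on $r_n$ depends on $N_n$.

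\smallskip
\noindent{\bf Step 3.} We pass to the limit. By \eqref{dens}, the Borel--Cantelli lemma and the uniform Lipschitz bound, $M_n$ converges locally uniformly, almost surely, to a medium $M_\infty$ on $\Omega_0$. Moreover,
\[
\PP(M_\infty\ne M_n)\le2^{-n}\min\{1,\vartheta_n\}.
\]
The choice of $\vartheta_n$ gives $\Lambda_{M_\infty}\ge Q_n-2/n$ on $B_R$ for all $n$. Therefore $\Lambda_{M_\infty}\ge\Lambda$ on $B_R$. Lemma \ref{L2}, applied to $M_\infty$, gives $\Lambda_{M_\infty}\le\liminf_n\Lambda_{M_n}$. Together with \eqref{ind2}, this shows that
\begin{equation}\label{lim}
\Lambda_{M_\infty}=\Lambda\ \text{ on }B_R,\qquad\lambda_n:=\Lambda_{M_n}(0)\to0.
\end{equation}
Note also that $-\beta\le\lambda_n<0$.

\smallskip
\noindent{\bf Step 4.} We show that the correctors at $p=0$ are nearly flat in the directions of $Y$. Fix $n$ and let $w_n$ be the corrector of $M_n$ at $0$. For $1\le j\le n$, put $\mathcal T_j=\bigcup_{j<i\le n}\{d_i<3r_i\}$. We claim that
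\begin{equation}\label{flat}
|w_n(z+D_je_l)-w_n(z)|\le\delta_j\qquad\text{for }z\notin\mathcal T_j,\ 1\le l\le k.
\end{equation}
We use downward induction on $j$. For $j=n$, the left side vanishes by periodicity. Let $j<n$, and suppose that \eqref{flat} holds for all larger indices.

Take $z\in\partial\mathcal T_j$. Then $d_i(z)\ge3r_i$ for all $i\in(j,n]$, with equality for some $i$. Let $i$ be the largest index in $(j,n]$ with $d_i(z)\le4r_i$. On $B_{r_i}(z)$ we have $2r_i\le d_i\le5r_i$, so $M_i=M_0$ there. For $i<i'\le n$ we have $d_{i'}>3r_{i'}$ on this ball, because $r_i\le r_{i'}$. Thus the ball does not meet $\mathcal T_i$, all these $\chi_{i'}$ vanish on it, and $M_n=M_0$ on it. It follows that
\[
\Delta w_n+|\nabla w_n|^2=\beta+\lambda_n\in[0,\beta]\qquad\text{in }B_{r_i}(z).
\]
By the induction hypothesis for $i$ and Lemma \ref{L5}, $|\partial_lw_n(z)|\le\varepsilon_i\le\delta_j/D_j$. The set $\partial\mathcal T_j$ is invariant under translations by $Y$, so \eqref{flat} holds on $\partial\mathcal T_j$.

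Outside $\mathcal T_j$, all $\chi_i$ with $j<i\le n$ vanish. There, $M_n$ is a convex combination of $M_j$ and $M_0$ with weights depending only on $z^\perp$, and so it is invariant under translation by $D_je_l$. Hence $g=w_n(\cdot+D_je_l)-w_n$ satisfies
\[
\Delta g+\big(\nabla w_n(\cdot+D_je_l)+\nabla w_n+2A_n\big)\cdot\nabla g=0\qquad\text{outside }\overline{\mathcal T_j}.
\]
Since $g$ is periodic, the maximum principle on the torus extends the bound from $\partial\mathcal T_j$ to the whole complement of $\mathcal T_j$. This proves \eqref{flat}.

\smallskip
\noindent{\bf Step 5.} We remove the zeroth order term. By \eqref{ind1} and {\bf (F3)}, the triples $(A_n,W_n,\nabla w_n)$ are uniformly bounded and uniformly Lipschitz. Their laws are thus translation invariant measures on a compact metric space of triples $(A,W,F)$, with the topology of locally uniform convergence. Let $\nu$ be a subsequential weak limit.

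Under $\nu$, the pair $(A,W)$ has the law of $M_\infty$, and $F$ is a gradient with mean zero. By \eqref{lim}, $\cH_{(A,W)}[F]=0$ in distributions, almost surely. By \eqref{dens} and \eqref{flat}, for $1\le l\le k$,
\begin{equation}\label{avg}
\E_\nu\Big|\frac1{D_j}\int_0^{D_j}F(te_l)\cdot e_l\,dt\Big|\le\frac{\delta_j}{D_j}+C2^{-j}\longrightarrow0\qquad\text{as }j\to\infty.
\end{equation}
Let $\nu=\int\nu'\,d\pi(\nu')$ be the ergodic decomposition, and let $\bar p(\nu')=\E_{\nu'}F(0)$. By stationarity of $\nu'$, the left side of \eqref{avg} is at least $\int|\bar p\cdot e_l|\,d\pi$. Hence $\bar p\perp Y$ almost surely.

We now show that $\bar p\in Y$ almost surely, by the barycenter argument of \cite{CS}. The law of $M_\infty$ is ergodic, so it is the law of $(A,W)$ under almost every $\nu'$. By Lemma \ref{L1}, $\bar p$ lies almost surely in the closed convex set $\{\Lambda_{M_\infty}\le0\}$. Also $\int\bar p\,d\pi=0$. If $0<\pi(G)<1$, the averages of $\bar p$ over $G$ and over its complement both lie in this set, and each is a negative multiple of the other. So both lie in $Y(\Lambda_{M_\infty})$, which equals $Y$ by \eqref{lim}. Since $G$ is arbitrary, $\bar p\in Y$ almost surely. We conclude that $\bar p=0$ almost surely.

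Fix an ergodic component $\nu'$ with all these properties, and define on it
\[
b=2(A+F).
\]
This field satisfies {\bf (H1)} and {\bf (H2)}. Since $\cH_{(A,W)}[F]=0$, every $\tilde F\in\mathcal G_p$ satisfies
\[
\cH_{(A,W)}[F+\tilde F]=\dv\tilde F+|\tilde F|^2+b\cdot\tilde F=\cH_{(b/2,|b|^2/4)}[\tilde F].
\]
As $F\in\mathcal G_0$, the map $\tilde F\mapsto F+\tilde F$ is a bijection of $\mathcal G_p$. Lemma \ref{L1} gives $\Lambda_b=\Lambda_{M_\infty}$, and the theorem follows from \eqref{lim}.
\end{proof}

\section{Proofs of Theorem \ref{T3} and Corollary \ref{C1}}\label{S6}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $f$ and $g$ be finite superlinear convex functions, and let $r>0$. Choose $R$ so that all subgradients of $f^*$ at points of $B_r$ lie in the interior of $B_R$. If $g=f$ on $B_R$, then $g^*=f^*$ on $B_r$. Indeed, for $v\in B_r$, a maximum point of $p\mapsto p\cdot v-f(p)$ is a local maximum point of the concave function $p\mapsto p\cdot v-g(p)$, and hence a global one.

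If $I^*$ is admissible, apply this observation with $f=I^*$ and $g=\Lambda_b$, where $b$ is given by Theorem \ref{T2}. It shows that $I$ is realizable. If $I$ is realizable, apply it with $f=I$ and $g=I_b$. It shows that, on each ball, $I^*$ agrees with some $\Lambda_b$. Admissibility can be checked on balls, so Theorem \ref{T1} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
(i) Let $I$ be as in the first statement. Then $\Lambda=I^*$ is finite, $\Lambda(0)=0$, and there is $\kappa>0$ such that
\[
\Lambda(p)\ge\Lambda(p_0)+v\cdot(p-p_0)+\kappa|p-p_0|^2\qquad\text{for all }p,\ p_0\text{ and }v\in\partial\Lambda(p_0).
\]
Strict convexity gives $Y(\Lambda)=\{0\}$. Given $R$, choose $c>0$ so that $|v|^2<4\kappa(\Lambda(p_0)+c)$ for all $p_0\in B_R$ and $v\in\partial\Lambda(p_0)$. Then
\[
\Lambda(p)+c\ge\Big(\sqrt{\Lambda(p_0)+c}+\frac{v\cdot(p-p_0)}{2\sqrt{\Lambda(p_0)+c}}\Big)^2.
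\]
Thus $\sqrt{\Lambda+c}$ has a supporting affine function at each point of $B_R$, and {\bf (A1)} holds. Theorem \ref{T3} gives the first statement. For the second, let $I$ attain its minimum $0$ at $v_0$. The functions
\[
I_\varepsilon(v)=\min_{v'}\big\{I(v')+\varepsilon|v'-v_0|^2+\varepsilon^{-1}|v-v'|^2\big\}
\]
satisfy the hypotheses of the first statement and converge to $I$ locally uniformly as $\varepsilon\to0$.

(ii) Given a nonempty compact convex set $G$, apply (i) to $I=\dist(\cdot,G)^2$ on a ball that contains $G$ in its interior. By convexity, $I_b$ has no zeros outside this ball.

(iii) If $I=\|\cdot\|^2$, then $I^*=\|\cdot\|_*^2/4$, where $\|\cdot\|_*$ is the dual norm. Its square root is convex, and $Y(I^*)=\{0\}$.

(iv) Here $I^*=\dist(\cdot,[-1,1]^k\times\{0\})^2$. Its square root is convex, and $\dim Y(I^*)=k$. Theorem \ref{T3} gives the conclusion.
\end{proof}

\end{document}
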